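\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\title[Infinite Derivatives of Delange Functions]{A Short Proof of the Criterion for Infinite Derivatives of the Delange Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The Delange function $T_q$ is an analogue of Takagi's function $T_2$ in an
integer base $q\ge2$. Zhu recently described, through the base $q$ digits,
the points at which $T_q$ has an infinite derivative from the left, from the
right, or from both sides. We give a short self-contained proof of the whole
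theorem. It rests on one identity for the difference quotients, in which the
error is bounded and is zero for the steps $q^{-n}$. The proof needs no
asymptotic estimate for $T_q$ and no case distinction on the step. The same
identity gives a short proof of Zhu's description of the local extrema
of~$T_q$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

Fix an integer base $q\ge2$. Denote by $\tau_q$ the function of period $1$
that interpolates linearly between the values $\tau_q(i/q)=i(q-i)/q$,
$0\le i\le q$. Its slope between $i/q$ and $(i+1)/q$ is $q-1-2i$. The
Delange function of base $q$ is the continuous function
\begin{equation}
 T_q(x)=\sum_{j=0}^{\infty}q^{-j}\tau_q(q^jx),
 \label{T}
\end{equation}
and $T_2$ is the function of Takagi~\cite{Takagi}. Delange~\cite{Delange}
met a multiple of $T_q$ in his work on digit sums and showed that it is
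nowhere differentiable. Galkin and Galkina~\cite{GG} found its global
extrema, and Zhu~\cite{Zhu} found its infinite derivatives and its local
extrema. The purpose of this paper is to prove these two theorems of Zhu in
a simpler way.

We keep the notation of~\cite{Zhu}. The numbers $m/q^n$ with $m\in\Z$ and
$n\ge0$ are the $q$-adic rationals, and $s_q(m)$ is the base $q$ digit sum
of an integer $m\ge0$. If $x\in(0,1)$ is not a $q$-adic rational, it has a
unique expansion $x=\sum_{j\ge1}\xi_jq^{-j}$ with digits
$0\le\xi_j\le q-1$, and its digit slopes are
\[
 d_n(x)=\sum_{j=1}^{n}(q-1-2\xi_j),\quad n\ge0.
\]
We put $\Delta(x,y)=(T_q(y)-T_q(x))/(y-x)$ for $x\ne y$. The left and right
derivatives $(T_q)'_-(x)$ and $(T_q)'_+(x)$ are the limits in
$[-\infty,+\infty]$, when they exist, of $\Delta(x-h,x)$ and of
$\Delta(x,x+h)$ as $h\downarrow0$. If they agree, their value is $T_q'(x)$.
The main theorem is the following criterion.

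\begin{theorem}[Zhu {\cite[Theorem~1.1]{Zhu}}]
\label{main}
Suppose that $x\in(0,1)$ is not a $q$-adic rational. List the indices $j$
with $\xi_j\ne0$ as $n_1<n_2<\cdots$ and those with $\xi_j\ne q-1$ as
$m_1<m_2<\cdots$, and put
\begin{align*}
 \Gamma_k&=d_{n_k}(x)-(q-1)(n_{k+1}-n_k)+(q-1)\log_q(n_{k+1}-n_k),\\
 \Gamma_k^*&=d_{m_k}(x)+(q-1)(m_{k+1}-m_k)-(q-1)\log_q(m_{k+1}-m_k).
\end{align*}
Then the following equivalences hold.
\begin{enumerate}
\item[(a)] $(T_q)'_+(x)=+\infty\iff d_n(x)\to+\infty$, and
 $(T_q)'_-(x)=-\infty\iff d_n(x)\to-\infty$.
\item[(b)] $(T_q)'_-(x)=+\infty\iff\Gamma_k\to+\infty$, and
 $(T_q)'_+(x)=-\infty\iff\Gamma_k^*\to-\infty$.
\item[(c)] $T_q'(x)=+\infty\iff\Gamma_k\to+\infty$, and
 $T_q'(x)=-\infty\iff\Gamma_k^*\to-\infty$.
\end{enumerate}
\end{theorem}

The case $q=2$ was settled independently by Allaart and Kawamura~\cite{AK}
and by Kr\"uppel~\cite{Kr10}. Ferrera, G\'omez Gil, and Llorente~\cite{FGL}
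proved an analogue for the Takagi--van~der~Waerden functions, which are a
different extension of $T_2$ to other bases. Our method also gives the second
theorem of~\cite{Zhu}.

\begin{theorem}[Zhu {\cite[Theorem~1.2]{Zhu}}]
\label{extrema}
Let $U$ be the set of the points of $[0,1]$ at which $T_q$ is largest.
\begin{enumerate}
\item[(a)] Every $q$-adic rational $a$ is a strict local minimum of $T_q$,
 with
 \begin{equation}
  T_q(a+h)-T_q(a)=(q-1)|h|\log_q(1/|h|)+O_a(|h|)\quad(h\to0),
  \label{cusp}
 \end{equation}
 and there are no other local minima. So the local minima form a countable
 dense set.
\item[(b)] For odd $q$ we have $U=\{1/2\}$. For even $q$, the set $U$
 consists of the points whose digit pairs $(\xi_{2i+1},\xi_{2i+2})$,
 $i\ge0$, all lie in $\{(q/2-1,q/2),(q/2,q/2-1)\}$.
\item[(c)] A real number is a local maximum of $T_q$ if and only if, up to
 an integer, it equals $(m+u)/q^n$ with $u\in U$ and integers $n\ge0$ and
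 $0\le m<q^n$ such that $2s_q(m)=(q-1)n$. The local maxima are dense in
 $\R$. For odd $q$ they are countably many and all strict. For even $q$
 they are uncountably many and none is strict.
\end{enumerate}
\end{theorem}

Part (b) is due to Galkin and Galkina~\cite[Theorem~2 and Corollary~1]{GG}.
For $q=2$ the theorem goes back to Kahane~\cite{Kahane} and
Kr\"uppel~\cite{Kr07}.

To estimate $\Delta(x,y)$, Zhu~\cite[Section~4]{Zhu} works at the level at
which the expansions of $x$ and $y$ separate. The tail of \eqref{T} is not
negligible at that level. The proof therefore needs the asymptotics of
$T_q(t)/t$ at $0$, cases according to the position of $y$, an optimization
over a ratio of lengths, and a separate construction of test points for the
converse. For the local maxima, Zhu~\cite[Section~5]{Zhu} expands $T_q$ in
the squares of the digit slopes, maximizes $T_q(t)-ct$ for every integer
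$c$, and then maximizes $T_q$ on every interval $[m/q^n,(m+1)/q^n]$.

We use none of these steps. We cut the series at the level $n$ with
$q^{-n-1}\le h\le q^{-n}$. The tail then changes $\Delta(x-h,x)$ by a bounded
amount, and the partial sum has at most one corner in $[x-h,x]$. So the
quotient is, up to a bounded error, a weighted mean of two integers that can
be read from the digits. This is identity \eqref{key}. It shows that, again
up to a bounded error, the quotient is smallest at $h=q^{-n}$, where the tail
cancels exactly. The single sequence of steps $q^{-n}$ therefore decides
whether $(T_q)'_-(x)=+\infty$, and necessity and sufficiency in
Theorem~\ref{main}(b) come from one computation. The same steps show at once
that a local maximum satisfies $|d_n(x)|\le1$ for all large $n$.

The ingredients have precedents. Steps that cancel the tail are classical in
proofs of nowhere differentiability~\cite{vdW}. Allaart and
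Kawamura~\cite[Section~4]{AK} also choose the level by the size of $h$ and
test with steps $2^{-n}$. They start from K\^ono's expansion of the increment
in Rademacher functions~\cite{Kono}, distinguish cases by the length of the
carry, and locate the maximum of $(1-2^{-m})(c-m)$ over the integers $m$,
which is the counterpart of our Lemma~\ref{log}. Ferrera, G\'omez Gil, and
Llorente~\cite[Section~3]{FGL} treat their series term by term. They find the
same weight as in \eqref{key} for the terms that belong to a run of zeros,
and the lower bound in Lemma~\ref{log} is essentially their estimate. What we
add is the reduction of all parts of both theorems, apart from the elementary
statements on minima, to \eqref{key}. No result from the literature is used
in the proofs.

Section~\ref{sec:T} records three immediate properties of the series
\eqref{T}. Section~\ref{sec:inf} proves Theorem~\ref{main}, and
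Section~\ref{sec:max} proves Theorem~\ref{extrema}. Section~\ref{sec:end}
comments on the reach of the method.

\section{The partial sums and the tails}
\label{sec:T}

Let $M$ be the maximum of $T_q$; its value plays no role. For $n\ge0$ put
\[
 F_n(y)=\sum_{j=0}^{n-1}q^{-j}\tau_q(q^jy),\qquad
 R_n(y)=T_q(y)-F_n(y)=q^{-n}T_q(q^ny).
\]

\begin{lemma}
\label{basic}
\begin{enumerate}
\item[(a)] The tail $R_n$ has period $q^{-n}$. It is zero at the multiples
 of $q^{-n}$, and $0<R_n\le Mq^{-n}$ elsewhere.
\item[(b)] If $a=\sum_{j=1}^{n}\eta_jq^{-j}$ with digits $\eta_j$, then
 $F_n$ is linear on $[a,a+q^{-n}]$ with slope
 $\sum_{j=1}^{n}(q-1-2\eta_j)$.
\item[(c)] The functions $F_n$ and $T_q$ are invariant under $y\mapsto1-y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tau_q$ is even, has period $1$, is zero on $\Z$, and is
positive elsewhere. This gives (a) and (c). For $y\in[a,a+q^{-n}]$ and
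$1\le j\le n$, the number $q^{j-1}y$ stays in one integer translate of
$[\eta_j/q,(\eta_j+1)/q]$. So the term $q^{1-j}\tau_q(q^{j-1}y)$ is linear
with slope $q-1-2\eta_j$, which gives (b).
\end{proof}

If $x\in(0,1)$ is not a $q$-adic rational, then $1-x$ has the digits
$q-1-\xi_j$. With Lemma~\ref{basic}(c) we get
\begin{equation}
 d_n(1-x)=-d_n(x),\qquad \Delta(x,x+h)=-\Delta(1-x-h,1-x).
 \label{reflect}
\end{equation}

\section{Infinite derivatives and Dini derivatives}
\label{sec:inf}

Let $x$, $n_k$, and $\Gamma_k$ be as in Theorem~\ref{main}, and write $d_n$
for $d_n(x)$. Put
\[
 a_n=\sum_{j=1}^{n}\xi_jq^{-j},\qquad
 t_n=q^n(x-a_n)=\sum_{j=1}^{\infty}\xi_{n+j}q^{-j}\in(0,1).
\]
For $n_k\le n<n_{k+1}$, the string $\xi_1\ldots\xi_n$ ends in exactly
$z_n=n-n_k$ zeros, and we define
\begin{equation}
 \sigma_n=d_n-2(q-1)z_n(1-t_n),\quad\text{so that}\quad\sigma_n\le d_n.
 \label{sigma}
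\end{equation}

\begin{lemma}
\label{two}
For $n\ge n_1$ and $q^{-n-1}\le h\le q^{-n}$,
\begin{gather}
 \sigma_n-qM\le\Delta(x-h,x)\le d_n+2+qM,
 \label{bounds}\\
 \Delta(x-q^{-n},x)=\sigma_n+2(1-t_n).
 \label{exact}
\end{gather}
\end{lemma}

\begin{proof}
Subtracting $q^{-n}$ from $a_n$ lowers its last nonzero digit by $1$ and
turns the $z_n$ zeros after it into digits $q-1$. By Lemma~\ref{basic}(b),
the slope of $F_n$ is therefore $d_n+2-2(q-1)z_n$ on $[a_n-q^{-n},a_n]$,
while it is $d_n$ on $[a_n,x]$. These two intervals cover $[x-h,x]$. Let
$\theta=\max\{0,1-q^{-n}t_n/h\}$ be the proportion of $[x-h,x]$ that lies
in the first one. Then
\begin{equation}
 \Delta(x-h,x)=d_n+2\theta-2(q-1)z_n\theta+\frac{R_n(x)-R_n(x-h)}h.
 \label{key}
\end{equation}
Here $0\le\theta\le1-t_n$, and by Lemma~\ref{basic}(a) the last term has
absolute value at most $qM$. This proves \eqref{bounds}. For $h=q^{-n}$ we
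have $\theta=1-t_n$, and the last term is zero by periodicity. This proves
\eqref{exact}.
\end{proof}

The next lemma accounts for the logarithm in Theorem~\ref{main}.

\begin{lemma}
\label{log}
For every $k\ge1$,
\[
 \Gamma_k-2(q-1)\le\min_{n_k\le n<n_{k+1}}\sigma_n\le\Gamma_k+(2q+1)(q-1).
\]
\end{lemma}

\begin{proof}
Put $g=n_{k+1}-n_k$, and write $n=n_{k+1}-r$ with $1\le r\le g$. Then
$z_n=g-r$ and $d_n=d_{n_k}+(q-1)(g-r)$. Hence
$\sigma_n=d_{n_k}+(q-1)(g-r)(2t_n-1)$, that is,
\begin{equation}
 \frac{\sigma_n-\Gamma_k}{q-1}=(r-\log_qg)+2gt_n-2rt_n.
 \label{gap}
\end{equation}
The first nonzero digit of $t_n$ is its $r$th digit, so
$q^{-r}<t_n<q^{1-r}$. Thus $rt_n<1$. Since $w>\log_qw$ for all $w>0$, we
also have $2gt_n>\log_q(gt_n)>\log_qg-r$. So \eqref{gap} exceeds $-2$ for
every $r$. Now take $r=1+\lfloor\log_qg\rfloor$, which is at most $g$. Then
$r-\log_qg\le1$ and $gt_n<q^rq^{1-r}=q$, so \eqref{gap} is less than $1+2q$.
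\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{exact} and the lower bound in \eqref{bounds}, we have
$(T_q)'_-(x)=+\infty$ if and only if $\sigma_n\to+\infty$. By
Lemma~\ref{log}, this is equivalent to $\Gamma_k\to+\infty$.

If $d_n\to-\infty$, then $(T_q)'_-(x)=-\infty$ by the upper bound in
\eqref{bounds}. The converse holds because $a_n\to x$ from the left and, by
Lemma~\ref{basic},
\begin{equation}
 \Delta(a_n,x)=d_n+\frac{R_n(x)}{x-a_n}\ge d_n.
 \label{endpoint}
\end{equation}

This proves the statements of (a) and (b) on the left derivative. The
nonzero digits of $1-x$ stand at the indices $m_k$, and the number $\Gamma_k$
formed for $1-x$ is $-\Gamma_k^*$. So \eqref{reflect} gives the statements on
the right derivative.

Finally, if $\Gamma_k\to+\infty$, then $d_n\ge\sigma_n\to+\infty$, and both
one sided derivatives are $+\infty$ by (a) and (b). The converse is contained
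in (b). This is the first half of (c), and the second half follows by passing
to $1-x$.
\end{proof}

The same inequalities determine the Dini derivatives up to a bounded error.
Let $D^-T_q(x)$ and $D_-T_q(x)$ be the upper and the lower limit of
$\Delta(x-h,x)$ as $h\downarrow0$. The two right Dini derivatives are
obtained from these by \eqref{reflect}.

\begin{corollary}
\label{dini}
Put $C=qM+2q^2$. Then, in $[-\infty,+\infty]$,
\begin{gather*}
 \limsup_{n\to\infty}d_n\le D^-T_q(x)\le\limsup_{n\to\infty}d_n+C,\\
 \liminf_{k\to\infty}\Gamma_k-C\le D_-T_q(x)\le\liminf_{k\to\infty}\Gamma_k+C.
\end{gather*}
\end{corollary}

\begin{proof}
The first line follows from \eqref{endpoint} and \eqref{bounds}, and the
second from Lemmas~\ref{two} and~\ref{log}.
\end{proof}

\section{Local extrema}
\label{sec:max}

The local maxima are controlled by the following consequence of
\eqref{exact}. For $q=2$, Ferrera and G\'omez Gil~\cite[Section~2]{FG}
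obtained a limiting form of it by reflecting $x$ in nearby dyadic rationals.
Han and Schied~\cite{HS} described the global maxima of the functions of the
Takagi class by a related condition on the binary digits.

\begin{lemma}
\label{step}
Let $x\in(0,1)$ not be a $q$-adic rational, and let $n\ge0$. If
$T_q(x\pm q^{-n})\le T_q(x)$ for both signs, then $|d_n(x)|\le1$.
\end{lemma}

\begin{proof}
If $n<n_1$, then $d_n(x)=(q-1)n\ge0$. If $n\ge n_1$, then \eqref{exact} and
\eqref{sigma} give $0\le\Delta(x-q^{-n},x)<d_n(x)+2$. So the integer $d_n(x)$
is at least $-1$. The point $1-x$ satisfies the same hypothesis, and hence
$-d_n(x)\ge-1$.
\end{proof}

The argument for the minima is the usual one; see~\cite[Section~5]{Zhu},
where its second half is credited to Kr\"uppel~\cite{Kr07}.

\begin{proof}[Proof of Theorem~\ref{extrema}(a)]
Let $a=m/q^N$, and let $q^{-n-1}<|h|\le q^{-n}$ with $n\ge N$. For
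$N\le j<n$, the number $q^ja$ is an integer and $|q^jh|\le1/q$, so
$q^{-j}\tau_q(q^j(a+h))=(q-1)|h|$. Hence
\[
 T_q(a+h)-T_q(a)=(q-1)(n-N)|h|+\bigl(F_N(a+h)-F_N(a)\bigr)+R_n(a+h).
\]
The last two terms are $O_a(|h|)$, since $F_N$ is Lipschitz and
$0\le R_n\le qM|h|$. As $n=\lfloor\log_q(1/|h|)\rfloor$, this gives
\eqref{cusp}, and so $a$ is a strict local minimum.

If $x\in(0,1)$ is not a $q$-adic rational, then Lemma~\ref{basic} gives, for
every $n$,
\[
 T_q(x)>F_n(x)\ge\min\{F_n(a_n),F_n(a_n+q^{-n})\}
 =\min\{T_q(a_n),T_q(a_n+q^{-n})\}.
\]
Thus $x$ is not a local minimum. Periodicity covers the other real numbers.
\end{proof}

In the next proof we group the terms of \eqref{T} in pairs, as in the
standard proof of Kahane's theorem~\cite[Section~3]{AKsurvey}.

\begin{proof}[Proof of Theorem~\ref{extrema}(b)]
Let $V$ be the set of the points $u\in(0,1)$ that are not $q$-adic rationals
and satisfy $|d_n(u)|\le1$ for all $n$. Note that $d_n(u)$ has the parity of
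$(q-1)n$. For odd $q$ the condition therefore says that all $d_n(u)$ are
zero, so all digits are $(q-1)/2$ and $V=\{1/2\}$. For even $q$ it says that
$d_{2i}(u)=0$ and $d_{2i+1}(u)=\pm1$ for all $i$, that is, that every digit
pair is $(q/2-1,q/2)$ or $(q/2,q/2-1)$. Such digits are not eventually
constant, so they never represent a $q$-adic rational. It remains to show
that $U=V$.

A point of $U$ maximizes $T_q$ on $\R$, and by (a) it is not a $q$-adic
rational. So $U\subseteq V$ by Lemma~\ref{step}. Since $U$ is not empty, it
suffices to show that $T_q$ is constant on $V$, and we may assume that $q$ is
even. By Lemma~\ref{basic}(b), $F_2$ is constant on each of the two intervals
of length $q^{-2}$ given by the two digit pairs. The map $y\mapsto1-y$
exchanges these intervals, so $F_2$ has the same value $c$ on both. Hence
$T_q(u)=\sum_{i\ge0}q^{-2i}F_2(q^{2i}u)=c/(1-q^{-2})$ for every $u\in V$.
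\end{proof}

\begin{proof}[Proof of Theorem~\ref{extrema}(c)]
By periodicity it suffices to find the local maxima in $[0,1)$. Let $x$ be
one of them. By (a) it is not a $q$-adic rational, and by Lemma~\ref{step}
there is an even $n$ with $|d_j(x)|\le1$ for all $j\ge n$. Then $d_n(x)$ is
even and hence zero. For $m=q^na_n$ this says that $2s_q(m)=(q-1)n$.
Moreover, $d_j(t_n)=d_{n+j}(x)$ for all $j$, so $t_n\in V=U$, and
$x=(m+t_n)/q^n$ has the stated form.

Conversely, let $0\le m<q^n$ and $2s_q(m)=(q-1)n$. Then $F_n$ is constant on
$[m/q^n,(m+1)/q^n]$, so
\[
 T_q\Bigl(\frac{m+t}{q^n}\Bigr)=T_q\Bigl(\frac m{q^n}\Bigr)+q^{-n}T_q(t),
 \quad0\le t\le1.
\]
The maximum on this interval is thus attained exactly at the interior points
$(m+u)/q^n$ with $u\in U$, and these are local maxima. For odd $q$ the set
$U$ is one point, so the local maxima are strict and countably many. For even
$q$ the set $U$ is uncountable, and it has no isolated point, because any one
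digit pair may be reversed. So there are uncountably many local maxima, and
none is strict.

Finally, let $a<b$ be $q$-adic rationals. By (a), the maximum of $T_q$ on
$[a,b]$ is not attained at an endpoint. So $(a,b)$ contains a local maximum,
and the local maxima are dense.
\end{proof}

\section{Concluding remarks}
\label{sec:end}

The steps $q^{-n}$ detect whether the left derivative is $+\infty$, but they
do not give the exact values of finite Dini derivatives. For $q=3$ and
$x=1/4$, whose digits are $0,2,0,2,\ldots$, equation \eqref{exact} gives
$\Delta(x-3^{-n},x)=3/2$ for every $n\ge2$. The two left Dini derivatives at
this point are $1$ and $3$~\cite[Section~4]{Zhu}. Exact values of this kind
depend on the tail in \eqref{key}, which we have only bounded.

The paper~\cite{Zhu} also treats the maximum of $T_q$ on each interval
$[m/q^n,(m+1)/q^n]$, the level sets of $T_q$, and the extra edge connectivity
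of Hamming graphs. We have neither used nor reproved these results.

\begin{thebibliography}{99}

\bibitem{AK}
P.~C. Allaart and K.~Kawamura, \emph{The improper infinite derivatives of
Takagi's nowhere-differentiable function}, J. Math. Anal. Appl. \textbf{372}
(2010), 656--665; arXiv:1002.2731.

\bibitem{AKsurvey}
P.~C. Allaart and K.~Kawamura, \emph{The Takagi function: a survey}, Real
Anal. Exchange \textbf{37} (2011/12), 1--54; arXiv:1110.1691.

\bibitem{Delange}
H.~Delange, \emph{Sur la fonction sommatoire de la fonction ``somme des
chiffres''}, Enseign. Math. (2) \textbf{21} (1975), 31--47.

\bibitem{FG}
J.~Ferrera and J.~G\'omez Gil, \emph{Superdifferential of the Takagi
function}, arXiv:1906.10192 (2019).

\bibitem{FGL}
J.~Ferrera, J.~G\'omez Gil, and J.~Llorente, \emph{Infinite derivatives of
the Takagi--Van der Waerden functions}, arXiv:1903.11631 (2019).

\bibitem{GG}
O.~E. Galkin and S.~Yu. Galkina, \emph{Global extrema of the Delange
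function, bounds for digital sums and concave functions}, Sb. Math.
\textbf{211} (2020), 336--372.

\bibitem{HS}
X.~Han and A.~Schied, \emph{Step roots of Littlewood polynomials and the
extrema of functions in the Takagi class}, arXiv:2001.01348 (2020).

\bibitem{Kahane}
J.-P. Kahane, \emph{Sur l'exemple, donn\'e par M. de Rham, d'une fonction
continue sans d\'eriv\'ee}, Enseign. Math. (2) \textbf{5} (1959), 53--57.

\bibitem{Kono}
N.~K\^ono, \emph{On generalized Takagi functions}, Acta Math. Hungar.
\textbf{49} (1987), 315--324.

\bibitem{Kr07}
M.~Kr\"uppel, \emph{On the extrema and the improper derivatives of Takagi's
continuous nowhere differentiable function}, Rostock. Math. Kolloq.
\textbf{62} (2007), 41--59 (cited after \cite{AKsurvey} and \cite{Zhu}).

\bibitem{Kr10}
M.~Kr\"uppel, \emph{On the improper derivatives of Takagi's continuous
nowhere differentiable function}, Rostock. Math. Kolloq. \textbf{65} (2010),
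3--13 (cited after \cite{AKsurvey} and \cite{Zhu}).

\bibitem{Takagi}
T.~Takagi, \emph{A simple example of the continuous function without
derivative}, Proc. Phys.-Math. Soc. Japan \textbf{1} (1903), 176--177.

\bibitem{vdW}
B.~L. van der Waerden, \emph{Ein einfaches Beispiel einer
nicht-differenzierbaren stetigen Funktion}, Math. Z. \textbf{32} (1930),
474--475.

\bibitem{Zhu}
C.~Zhu, \emph{Infinite derivatives and local extrema of the Delange function
of every base}, arXiv:2610.21265 (2026).

\end{thebibliography}
\end{document}
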